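\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Grover Adaptive Search Below the $\sqrt{N!}$ Bound for Quadratic Assignment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grover adaptive search (GAS) over a superposition of permutations solves the quadratic assignment problem (QAP) of size $N$ with $O(N\log N)$ qubits and $\sqrt{N!}\,\poly(N)$ gates. We lower this gate count by a superpolynomial factor in the worst case, keeping the leading term of the qubit count. For polynomially bounded integer weights, the proposed algorithm uses $N\lceil\log_2N\rceil+O(N)$ qubits and $\sqrt{N!}\,2^{-\Omega(N/(\log N\log\log N))}$ gates, and it needs no quantum random access memory. The new ingredient is a filter that compares a partial assignment with its competitors at all scales of the weights. We prove that, on every instance, the filter rejects almost all points but accepts most random perturbations of an optimum. The same construction solves quadratic unconstrained binary optimization (QUBO) in $n$ variables, including dense Max-Cut, with $O(n)$ qubits and $2^{n/2-\Omega(n/(\log n\log\log n))}$ gates.
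\end{abstract}

\section{Introduction}

The quadratic assignment problem (QAP) asks for a placement of $N$ facilities at $N$ locations that minimizes a cost summed over pairs of facilities. It goes back to Koopmans and Beckmann \cite{kb}, models layout and wiring tasks, and is NP-hard even to approximate \cite{sg}.

Grover adaptive search (GAS) \cite{gas,dh} solves such problems exactly, in a number of iterations proportional to the square root of the size of the search space. Much effort has therefore gone into initial states that contain only permutations \cite{be,bako}. Mikuriya et al.\ \cite{src} combined a higher-order (HUBO) formulation of the QAP with a permutation preparation operator (PPO). They obtained an algorithm with $N\lceil\log_2N\rceil+O(\log N)$ qubits and $O(\sqrt{N!})$ iterations of polynomial size. Better circuits for one iteration can only change the polynomial factor. Since Grover search is optimal for black boxes \cite{bbbv}, a larger gain must exploit the quadratic form of the cost.

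Gains of this kind are known under conditions on the instance. The short-path algorithms \cite{short,dpcb,gsp}, the conditioning-and-search method of Le Gall and Tamaki \cite{lgt}, and the tilted walks of Ozgul and Chakrabarti \cite{oc} beat Grover search by exponential factors. Their guarantees require near-optimal solutions to be rare, or the optimum to be far from the average relative to the total weight. They give no superpolynomial saving on arbitrary dense instances.

On the classical side, Williams' algorithm \cite{wil} for binary constraints needs exponential space, and its exponent is at least $2/3$ of that of exhaustive search. Kutzkov \cite{kut} recently obtained exponential savings in polynomial space for four classes of dense Max-2-SAT instances, by accumulating the inequalities that arise from flipping one variable. Single flips do not suffice in general, because there can be about $2^n/\sqrt n$ local optima \cite{hloc,kut}. As explained in \cite{kut}, the recently announced subexponential algorithms for $k$-SAT do not reach dense instances either. We are not aware of any published worst-case bound for the QAP below $\sqrt{N!}/\poly(N)$.

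In this paper we prove such a bound, without quantum random access memory (QRAM) and with a polynomial amount of classical memory.

\begin{theorem}\label{th:qap}
There is an absolute constant $\gamma>0$ with the following property. Consider a QAP of size $N$ whose cost terms are integers of absolute value at most $W$, and let $b=\lceil\log_2(32N^2W)\rceil$. An optimal permutation can be found with probability at least $2/3$ using $N\lceil\log_2N\rceil+O(N+b)$ qubits and
\begin{equation}\label{eq:main}
\sqrt{N!}\;2^{-\gamma N/(b\log_2b)}\,\poly(N,b)
\end{equation}
elementary gates.
\end{theorem}

For $W=\poly(N)$ we have $b=O(\log N)$, which is the size of the objective register in \cite{src}. The saving is then $2^{\Omega(N/(\log N\log\log N))}$, which eventually exceeds $2^{N^{1-\delta}}$ for every $\delta>0$.

Our contributions are the following.
\begin{enumerate}
\item We introduce a \emph{dominance filter} for quadratic unconstrained binary optimization (QUBO), and prove that it is selective on every instance.
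\item We integrate the filter into GAS with the PPO of \cite{src}, which gives Theorem~\ref{th:qap}.
\item We obtain the analogous bound for general QUBO problems (Theorem~\ref{th:qubo}).
\end{enumerate}

Several ideas are borrowed. The scheme of sampling a point, testing it and searching around it is that of \cite{lgt}, as is its analysis through a noisy copy of the optimum. The test in \cite{lgt} is a threshold on the cost, which on some instances accepts a constant fraction of all points. Pruning by comparison with a competing assignment is used in \cite{kk,kut}, and QUBO models of simultaneous swaps are used for local search in \cite{liu}. Our Lemma~\ref{le:ball} is a relative of Talagrand's minoration for Bernoulli processes \cite{tal}. We prove it directly by multiplicative weights, in the spirit of \cite{rs}. What is new is the filter and the proof that it needs no assumption on the instance.

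Section~\ref{sec:pre} fixes the problem and the quantum tools. Section~\ref{sec:filter} defines the filter, and Section~\ref{sec:gas} builds the search algorithm on it. Section~\ref{sec:ana} contains the analysis, and Section~\ref{sec:conc} discusses its limits. Table~\ref{tab:sym} collects the main symbols.

\begin{table}[t]
\centering
\caption{Main symbols.}\label{tab:sym}
\begin{tabular}{ll}
\hline
$N$, $W$ & Problem size and bound on the cost terms\\
$b$ & Bit length $\lceil\log_2(32N^2W)\rceil$\\
$\phi$, $E(\phi)$ & Permutation and its cost\\
$n$ & Number of swap variables, $\lfloor N/2\rfloor$\\
$\y$, $\x$ & First $k$ and last $M=n-k$ swap variables\\
$Q(\y)$, $\w(\y)$ & Internal cost of $\y$ and its coupling to $\x$\\
$s$, $v$ & Scale and logarithmic size of a neighborhood\\
$t$, $p$ & Parameters of the filter\\
$\theta$ & Bound on the fraction of accepted points\\
$\T$, $\varepsilon$ & Coordinates searched last and their density\\
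$h$ & Threshold for $E(\cdot)$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

\subsection{The Quadratic Assignment Problem}

We allow the general cost of Lawler \cite{law},
\begin{equation}\label{eq:qap}
E(\phi)=\sum_{i=0}^{N-1}\sum_{j=0}^{N-1}c_{ij}\big(\phi(i),\phi(j)\big),
\end{equation}
to be minimized over the permutations $\phi$ of $\{0,\dots,N-1\}$. All values $c_{ij}(\cdot,\cdot)$ are integers of absolute value at most $W\ge1$. The Koopmans--Beckmann form studied in \cite{src} is the case in which each term is a product $f_{ij}d_{\phi(i)\phi(j)}$.

\subsection{QUBO Formulation of a Swap Neighborhood}

Let $n=\lfloor N/2\rfloor$. For $\z\in\{\pm1\}^n$, let $\tau_\z$ be the permutation that exchanges the facilities $2i-2$ and $2i-1$ for every $i$ with $z_i=-1$. These permutations form a group of order $2^n$. Define
\begin{equation}
E_\phi(\z)=4E(\phi\circ\tau_\z).
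\end{equation}
For example, if $\phi=(2,0,3,1)$ and $\z=(-1,+1)$, then $\phi\circ\tau_\z=(0,2,3,1)$.

Each term of \eqref{eq:qap} depends on at most two entries of $\z$. After multiplication by $4$, it is a multilinear polynomial with at most three nonconstant monomials, whose coefficients are integers of absolute value at most $4W$. Hence $E_\phi$ is a quadratic polynomial with integer coefficients, and the absolute values of its nonconstant coefficients sum to at most $12N^2W<2^{b-1}$.

Split $\z=(\y,\x)$ with $\y\in\{\pm1\}^k$ and $\x\in\{\pm1\}^M$, where $M=n-k$. We can then write
\begin{equation}\label{eq:split}
E_\phi(\y,\x)=Q(\y)+\ip{\w(\y)}{\x}+G(\x).
\end{equation}
Here $Q$ collects the nonconstant monomials in $\y$ alone, and $\w(\y)\in\mathbb{Z}^M$ collects the mixed ones. The bound on the coefficients shows that
\begin{equation}\label{eq:range}
\begin{gathered}
Q\text{ takes at most }2^b\text{ values},\\
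\|\w(\y)-\w(\y')\|_1<2^b\quad\text{for all }\y,\y'.
\end{gathered}
\end{equation}
The dependence of $Q$, $\w$ and $G$ on $\phi$ is left implicit.

\subsection{Amplitude Amplification}

Elementary gates are single-qubit gates and CNOT gates. A classical controller with polynomial memory holds the instance and emits the circuit gate by gate.

We use the PPO of \cite{src} as given. It prepares the uniform superposition of all $N!$ permutations on $N\lceil\log_2N\rceil$ qubits, with $\poly(N)$ gates and $O(\log N)$ ancillas once its multi-controlled gates are decomposed.

We also need two forms of amplitude amplification. Let $\A$ be a circuit whose output is marked with probability $a$. A \emph{round} uses $\A$, $\A^\dagger$, the marking circuit and a phase shift on the all-zero state, each $O(1)$ times.

\begin{lemma}\label{le:aa}
\emph{(a)} If $0<a\le\theta\le1$, then $O(\theta^{-1/2})$ rounds multiply the probability of every marked basis state by at least $1/(23\theta)$.

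\emph{(b)} For every $\lambda\in(0,1]$ there is a sequence of $O(\lambda^{-1/2})$ rounds, depending only on $\lambda$, after which the output is marked with probability at least $1/2$ whenever $a\ge\lambda$.
\end{lemma}

\begin{IEEEproof}
Part (b) is the fixed-point search of Yoder, Low and Chuang \cite{ylc}. For (a), write $a=\sin^2\alpha$ with $0<\alpha\le\pi/2$. After $r$ standard rounds, every marked amplitude has been multiplied by $\sin((2r+1)\alpha)/\sin\alpha$ \cite{bhmt}. Take the largest integer $r\ge0$ with $(2r+1)\arcsin\sqrt\theta\le\pi/2$. Then $2r+3>\theta^{-1/2}$, so $2r+1\ge\theta^{-1/2}/3$. Since $(2r+1)\alpha\le\pi/2$, the factor is at least $(2/\pi)(2r+1)$, whose square is at least $1/(23\theta)$.
\end{IEEEproof}

\section{Proposed Dominance Filter}\label{sec:filter}

Throughout this section $\phi$ is fixed. If $\y$ is replaced by a competitor $\y'$ with $Q(\y')=Q(\y)$, the cost \eqref{eq:split} drops by $\ip{\w(\y)-\w(\y')}{\x}$. At an optimum, none of these linear forms is positive. The filter tests a softened version of this condition, which survives when a small constant fraction of $\x$ is randomized.

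The reason the test is selective is a counting argument. There are $2^k$ strings $\y$ but only $b+1$ dyadic scales. Around a typical $\y$, the vectors $\w(\y')$ must therefore split, at some scale, into $2^{\Omega(k/b)}$ separated groups. A random $\x$ then makes many of the linear forms large.

\subsection{Parameters}

We set
\begin{equation}\label{eq:par}
\begin{gathered}
\varepsilon=2^{-13},\quad k=\lfloor2^{-18}n\rfloor,\quad
t=\Big\lfloor\frac{2^{-40}n}{b\log_2b}\Big\rfloor,\\
p=t/\varepsilon,\qquad\theta=4\cdot2^{-t/1024}.
\end{gathered}
\end{equation}
The constants are chosen for ease of checking. Until the proof of Theorem~\ref{th:qap}, we assume that
\begin{equation}\label{eq:reg}
t\ge2^{11}\log_2(2n),
\end{equation}
since otherwise the saving claimed in \eqref{eq:main} is only polynomial. This implies $n\ge2^{40}$ and $b,t\le2^{-40}n$. In turn, $t\le k$, $p\le n$, $M\ge n/2$, $\theta\le1$, and
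\begin{equation}\label{eq:union}
12(b+1)(k+1)\le2^t.
\end{equation}
We will also use the inequality
\begin{equation}\label{eq:lam}
\Lambda\triangleq\frac{k-b-2t}{b+1}\ \ge\ 2p\log_2\frac{18n}{p}.
\end{equation}
To verify it, note that $\Lambda\ge2^{-19}n/(2b)=2^{-20}n/b$. The right side increases with $p$ on $(0,n]$, and $p\le2^{-27}n/(b\log_2b)$. It is therefore at most
\[
\frac{2^{-26}n}{b\log_2b}\,(32+2\log_2b)\le\frac{34\cdot2^{-26}n}{b}\le\frac{2^{-20}n}{b}.
\]

\subsection{Neighborhoods of a Partial Assignment}

If $Q(\y)=Q(\y')$, define
\[
d(\y,\y')=\max\Big\{\|\w(\y)-\w(\y')\|_\infty,\frac{\|\w(\y)-\w(\y')\|_2}{\sqrt p}\Big\},
\]
and otherwise let $d(\y,\y')=\infty$. This distance satisfies the triangle inequality. Write
\[
B(\y,s)=\{\y':d(\y,\y')\le s\},\qquad V(\y,s)=|B(\y,s)|.
\]
As $\w$ is integral, $B(\y,1/2)$ consists of the \emph{duplicates} of $\y$, that is, the strings with the same $Q$ and the same $\w$. By \eqref{eq:range}, $B(\y,2^b)$ consists of all strings with the same $Q$.

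For $s\in\mathcal S\triangleq\{2^{-1},2^0,\dots,2^{b-1}\}$ and $v\in\{0,\dots,k\}$, the competitors of $\y$ are the nearby strings whose own neighborhoods are small:
\begin{equation}
U(\y,s,v)=\{\y'\in B(\y,4s):V(\y',s)\le2^v\}.
\end{equation}
To each competitor we attach the vector
\begin{equation}
\xi(\y')=\frac{\w(\y)-\w(\y')}{16s},
\end{equation}
which satisfies
\begin{equation}\label{eq:xi}
\|\xi(\y')\|_\infty\le1/4,\qquad\|\xi(\y')\|_2^2\le p/16.
\end{equation}
Neither $U(\y,s,v)$ nor $\xi(\y')$ depends on $\x$.

\subsection{Construction of the Filter}

To keep the arithmetic exact, we use the integer-valued function $g(u)=2^{\max\{0,\lceil3u\rceil\}}$ in place of an exponential. For every real $u$,
\begin{equation}\label{eq:g}
e^{2u}\le g(u)\le1+2\cdot8^u.
\end{equation}
The filter is given in Algorithm~\ref{alg:filter}. It first breaks ties among duplicates. It then requires the average of $g(\ip{\xi(\y')}{\x})$ over every nonempty set of competitors to be at most $2^{2t}$.

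\begin{algorithm}[t]
\caption{Dominance filter for $E_\phi$.}\label{alg:filter}
\begin{algorithmic}[1]
\Require A point $(\y,\x)$
\State Reject if a duplicate of $\y$ precedes $\y$ lexicographically.
\For{$s\in\mathcal S$ and $v\in\{0,\dots,k\}$}
\State $Z=\sum_{\y'\in U(\y,s,v)}\big(g(\ip{\xi(\y')}{\x})-2^{2t}\big)$.
\State Reject if $Z>0$.
\EndFor
\State Accept.
\end{algorithmic}
\end{algorithm}

\section{Proposed GAS for the QAP}\label{sec:gas}

\subsection{State Preparation Operator}

Fix a threshold $h$ and a set $\T\subseteq\{1,\dots,M\}$ of coordinates of $\x$. The operator $\A_{h,\T}$ is built in three steps.

\subsubsection{Initial State} Apply the PPO and $n$ Hadamard gates. This gives the uniform superposition of the $N!\,2^n$ triples $(\phi,\y,\x)$.

\subsubsection{Filtering} Mark a triple if Algorithm~\ref{alg:filter} for $E_\phi$ accepts $(\y,\x)$. Amplify the marked triples by Lemma~\ref{le:aa}(a), with $\theta$ from \eqref{eq:par}.

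\subsubsection{Local Search} Put a new register of $|\T|$ qubits in uniform superposition. Let $\x'$ denote $\x$ with its coordinates in $\T$ replaced by the content of this register, and call $\phi\circ\tau_{(\y,\x')}$ the \emph{candidate}. Apply Lemma~\ref{le:aa}(b) to the new register with $\lambda=2^{-|\T|}$, marking the candidates of cost at most $h$. This step only reads the triple $(\phi,\y,\x)$.

The filter takes exponential time in $k$. This is affordable because each of its evaluations serves a local search over $2^{|\T|}$ points, and $|\T|$ will be at least $8k$.

\subsection{Integrating the Operator into GAS}

Algorithm~\ref{alg:gas} amplifies the candidates of cost at most $h$ in the output of $\A_{h,\T}$, using the parameter
\begin{equation}\label{eq:l0}
\lambda_\T=\frac{2^{|\T|}}{92\,\theta\,N!}.
\end{equation}
We have $\lambda_\T\le1$, because $2^{|\T|}/\theta\le2^{M+k}\le N!$. Unlike in ordinary GAS, a measured candidate need not be uniform among the improving solutions. We therefore update the threshold by bisection.

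\begin{algorithm}[t]
\caption{GAS with the dominance filter.}\label{alg:gas}
\begin{algorithmic}[1]
\State Let $\hat\phi$ be any permutation, and set $\ell=-N^2W$.
\While{$\ell<E(\hat\phi)$}
\State $h=\lfloor(\ell+E(\hat\phi))/2\rfloor$.
\For{each of $\lceil8\ln(3b)\rceil$ trials}
\State Put each $j\le M$ in $\T$ independently with probability $\varepsilon$. Skip this trial if $|\T|<8k$.
\State Apply Lemma~\ref{le:aa}(b) to $\A_{h,\T}$ with $\lambda=\lambda_\T$, and measure the candidate.
\EndFor
\State If a measured candidate has cost at most $h$, make it the new $\hat\phi$. Otherwise set $\ell=h+1$.
\EndWhile
\State Output $\hat\phi$.
\end{algorithmic}
\end{algorithm}

\section{Algebraic Analysis}\label{sec:ana}

We first prove the two properties of the filter. We then bound the success probability and count qubits, gates and queries.

\subsection{Acceptance Near an Optimum}

For a given $\phi$, let $(\y^*,\x^*)$ be a minimizer of $E_\phi$ whose part $\y^*$ is lexicographically first. Draw $\T$ by including each coordinate independently with probability $\varepsilon$. Let $\tilde\x$ be $\x^*$ with its coordinates in $\T$ replaced by independent uniform signs.

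\begin{lemma}\label{le:near}
The filter accepts $(\y^*,\tilde\x)$ with probability at least $3/4$.
\end{lemma}

\begin{IEEEproof}
Every duplicate of $\y^*$ also forms a minimizer with $\x^*$. Hence $\y^*$ passes line~1.

Fix $s$, $v$ and $\y'\in U(\y^*,s,v)$, and write $\xi=\xi(\y')$. Since $Q(\y')=Q(\y^*)$, optimality gives $\ip{\xi}{\x^*}\le0$. Put $a_j=(\ln8)\,\xi_jx_j^*$. Then $\sum_ja_j\le0$, and $|a_j|\le0.52$ by \eqref{eq:xi}. The coordinates of $\x^*$ are flipped independently with probability $\varepsilon/2$. Using $e^u\le1+u+u^2$ for $u\le1.04$, we obtain
\begin{align*}
\E\,8^{\ip{\xi}{\tilde\x}}
&=\prod_je^{a_j}\Big(1+\frac\varepsilon2\big(e^{-2a_j}-1\big)\Big)\\
&\le\exp\Big((1-\varepsilon)\sum_ja_j+2\varepsilon\sum_ja_j^2\Big)\\
&\le\exp\big((\ln8)^2\,\varepsilon p/8\big)\le2^t,
\end{align*}
because $\varepsilon p=t$ and $(\ln8)^2/8<\ln2$.

By \eqref{eq:g}, the average of $g(\ip{\xi(\y')}{\tilde\x})$ over a nonempty set $U(\y^*,s,v)$ has expectation at most $3\cdot2^t$. By Markov's inequality, it exceeds $2^{2t}$ with probability at most $3\cdot2^{-t}$. There are $(b+1)(k+1)$ pairs $(s,v)$, so \eqref{eq:union} completes the proof.
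\end{IEEEproof}

\subsection{Size of the Filtered Search Space}

Call $\y$ \emph{spread} if there is a pair $(s,v)$ with $U(\y,s,v)\neq\emptyset$ such that, for every $\m\in\mathbb R^M$, at most a fraction $2^{-p}$ of the strings $\y'\in U(\y,s,v)$ satisfy
\begin{equation}\label{eq:close}
\|\xi(\y')-\m\|_2\le\sqrt p/32.
\end{equation}

\begin{lemma}\label{le:spread}
At most $3\cdot2^{k-t}$ strings $\y$ pass line~1 of Algorithm~\ref{alg:filter} without being spread.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: a scale with rapid growth.}
Discard the strings with $V(\y,2^b)<2^{k-b-t}$. Since $Q$ takes at most $2^b$ values, there are at most $2^{k-t}$ of them. Discard also the strings that pass line~1 and have $V(\y,1/2)>2^t$. Only one string in each class of duplicates passes line~1, so there are at most $2^{k-t}$ of these as well.

For every remaining $\y$ that passes line~1,
\[
\prod_{s\in\mathcal S}\frac{V(\y,2s)}{V(\y,s)}=\frac{V(\y,2^b)}{V(\y,1/2)}\ge2^{k-b-2t}.
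\]
One of the $b+1$ factors is thus at least $2^\Lambda$. For this $s$ and $v=\lceil\log_2V(\y,s)\rceil$, we have
\begin{equation}\label{eq:grow}
V(\y,s)\le2^v,\qquad V(\y,2s)>2^{\Lambda+v-1}.
\end{equation}

\emph{Step 2: many competitors.}
Fix $(s,v)$. Let $X$ be the set of strings that satisfy \eqref{eq:grow} but have $|U(\y,s,v)|<2^{v+\Lambda/2}$. Choose a maximal subset $\{\y_1,\dots,\y_r\}$ of $X$ with pairwise distances greater than $4s$. The balls $B(\y_i,2s)$ are disjoint, so $r\le2^{k+1-\Lambda-v}$ by \eqref{eq:grow}.

By maximality, each $\y\in X$ lies in some $B(\y_i,4s)$. Since $V(\y,s)\le2^v$, it lies in $U(\y_i,s,v)$. Therefore
\[
|X|\le r\,2^{v+\Lambda/2}\le2^{k+1-\Lambda/2}.
\]
Discard these sets for all pairs $(s,v)$. By \eqref{eq:union} and $\Lambda/2\ge p\ge2t$, this removes at most $2^{k-t}$ further strings. Every remaining $\y$ that passes line~1 now has a pair $(s,v)$ with
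\begin{equation}\label{eq:many}
|U(\y,s,v)|\ge2^{v+\Lambda/2}.
\end{equation}

\emph{Step 3: few competitors in any Euclidean ball.}
Fix such $\y$, $s$, $v$, and any $\m$. For each $\y'\in U(\y,s,v)$ that satisfies \eqref{eq:close}, let $\zeta(\y')=16(\xi(\y')-\m)$, so that $\|\zeta(\y')\|_2^2\le p/4$. Round each coordinate of $\zeta(\y')$ to a nearest integer, obtaining $\nu(\y')\in\mathbb Z^M$. Since $|\nu_j|\le2|\zeta_j|$,
\[
\|\nu\|_1\le\|\nu\|_2^2\le p.
\]
Splitting $\nu$ into its positive and negative parts shows that the number of such vectors is at most $\binom{2M+p}{p}\le(9n/p)^p$.

Suppose that $\y'$ and $\y''$ receive the same $\nu$. Then $\zeta(\y')-\zeta(\y'')$ has $\ell_\infty$ norm at most $1$ and $\ell_2$ norm at most $\sqrt p$. This difference equals $(\w(\y'')-\w(\y'))/s$, and $Q(\y')=Q(\y'')$. Hence $\y''\in B(\y',s)$. As $V(\y',s)\le2^v$, each $\nu$ is received by at most $2^v$ strings.

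By \eqref{eq:many} and \eqref{eq:lam}, the fraction of $U(\y,s,v)$ that satisfies \eqref{eq:close} is at most $(9n/p)^p\,2^{-\Lambda/2}\le2^{-p}$. Thus $\y$ is spread.
\end{IEEEproof}

\begin{lemma}\label{le:ball}
If $\y$ is spread and $\x$ is uniform in $\{\pm1\}^M$, the filter accepts $(\y,\x)$ with probability at most $2^{-t/1024}$.
\end{lemma}

\begin{IEEEproof}
Take a pair $(s,v)$ for which $\y$ is spread. Let $\E_\xi$ denote the average over $\xi=\xi(\y')$ with $\y'$ uniform in $U(\y,s,v)$. By \eqref{eq:g}, acceptance implies
\begin{equation}\label{eq:acc}
\E_\xi\,e^{2\ip{\xi}{\x}}\le2^{2t}.
\end{equation}
We show that \eqref{eq:acc} makes the signs $x_j$ partly predictable.

For a given $\x$, define weights $L_j=L_j(\xi)$ and numbers $m_j$ by $L_0=1$ and
\[
m_j=\E_\xi[L_{j-1}\xi_j],\qquad L_j=L_{j-1}\big(1+x_j(\xi_j-m_j)\big).
\]
By induction and \eqref{eq:xi}, we have $|m_j|\le1/4$, $L_j>0$ and $\E_\xi L_j=1$. Moreover, $m_j$ depends only on $x_1,\dots,x_{j-1}$. Let $\m=(m_1,\dots,m_M)$. The inequality $1+u\le e^{u-u^2/3}$ for $|u|\le1/2$ gives
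\[
1=\E_\xi L_M\le\E_\xi\exp\Big(\ip{\xi-\m}{\x}-\tfrac13\|\xi-\m\|_2^2\Big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
e^{2\ip{\m}{\x}}\le\Psi\cdot\E_\xi\,e^{2\ip{\xi}{\x}},\quad
\Psi\triangleq\E_\xi\,e^{-\frac23\|\xi-\m\|_2^2}.
\end{equation}

We bound $\Psi$ in two ways. Since $\y$ is spread,
\[
\Psi\le2^{-p}+e^{-p/1536}\le2e^{-p/1536}.
\]
Since $\|\xi-\m\|_2^2\ge\frac12\|\m\|_2^2-\|\xi\|_2^2$, the bound \eqref{eq:xi} also gives
\[
\Psi\le\exp\big(p/24-\|\m\|_2^2/3\big).
\]
Average the logarithms of these two bounds with weights $255/256$ and $1/256$, and substitute $p=2^{13}t$. This yields
\[
\ln\Psi\le\ln2-\frac{191}{48}\,t-\frac{\|\m\|_2^2}{768}.
\]
Together with \eqref{eq:acc}, \eqref{eq:cs} and $t\ge1$, it shows that every accepted $\x$ satisfies
\begin{equation}\label{eq:pred}
2\ip{\m}{\x}\le-\frac32\,t-\frac{\|\m\|_2^2}{768}.
\end{equation}

Finally, let $\beta=1/768$ and
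\[
\Gamma=\exp\big(-\beta\ip{\m}{\x}-\beta^2\|\m\|_2^2/2\big).
\]
Each $m_j$ is determined by the earlier signs, and $\cosh u\le e^{u^2/2}$. Averaging over $x_M,\dots,x_1$ in this order therefore gives $\E_\x\Gamma\le1$. Inequality \eqref{eq:pred} states that $\Gamma\ge e^{t/1024}$, and Markov's inequality completes the proof.
\end{IEEEproof}

Combining Lemmas~\ref{le:spread} and~\ref{le:ball}, for every $\phi$ and uniform $(\y,\x)$,
\begin{equation}\label{eq:dens}
\Pr[\text{the filter accepts}]\le3\cdot2^{-t}+2^{-t/1024}\le\theta.
\end{equation}

\subsection{Success Probability}

\begin{lemma}\label{le:succ}
If $h\ge\min_\phi E(\phi)$, each trial of Algorithm~\ref{alg:gas} returns a candidate of cost at most $h$ with probability at least $1/8$.
\end{lemma}

\begin{IEEEproof}
Let $\phi^*$ be optimal. For each of the $2^n$ permutations $\phi=\phi^*\circ\tau_\z$, the minimum of $E_\phi$ is $4E(\phi^*)$. Fix for each of them the minimizer $(\y^*,\x^*)$ of Lemma~\ref{le:near}. Given $\T$, consider the $2^{n+|\T|}$ triples $(\phi,\y^*,\x)$ in which $\x$ agrees with $\x^*$ outside $\T$. Call such a triple \emph{useful} if it is accepted, and let $\sigma(\T)$ be the useful fraction.

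Lemma~\ref{le:near} gives $\E\,\sigma(\T)\ge3/4$, so $\sigma(\T)\ge1/2$ with probability at least $1/2$. Also $8k\le\varepsilon M/2$, so Chebyshev's inequality bounds the probability that $|\T|<8k$ by $4/(\varepsilon M)\le1/4$. With probability at least $1/4$, therefore, the trial is not skipped and $\sigma(\T)\ge1/2$. Fix such a set $\T$.

In the initial state, the useful triples have total probability at least
\[
\frac{2^{n+|\T|-1}}{N!\,2^n}=\frac{2^{|\T|}}{2\,N!}.
\]
By \eqref{eq:dens} and Lemma~\ref{le:aa}(a), filtering multiplies this by at least $1/(23\theta)$. For a useful triple, at least one of the $2^{|\T|}$ candidates is optimal, so the local search succeeds with probability at least $1/2$. The output of $\A_{h,\T}$ is thus marked with probability at least $\lambda_\T$. Lemma~\ref{le:aa}(b) raises this probability to at least $1/2$.
\end{IEEEproof}

The interval $[\ell,E(\hat\phi)]$ initially contains at most $2^b$ integers, so the while loop runs at most $b$ times. By Lemma~\ref{le:succ}, each pass raises $\ell$ incorrectly with probability at most $1/(3b)$. Hence Algorithm~\ref{alg:gas} returns an optimal permutation with probability at least $2/3$.

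\subsection{Number of Required Qubits}\label{sec:qubits}

The permutation occupies $N\lceil\log_2N\rceil$ qubits. The swap variables and the local search register occupy at most $2n$ more. It remains to implement the filter reversibly in small space.

Each coefficient of $E_\phi$ is a signed sum of input values selected by $\phi$. The circuit runs through all input values and adds each one under the control of the relevant entries of $\phi$, so no QRAM is involved. In this way $Q(\y')$, one coordinate of $\w(\y')$, or the cost of a candidate is computed with $\poly(N,b)$ gates and $O(b)$ ancillas. Treating the coordinates one at a time, the same bounds hold for a predicate $d(\y',\y'')\le s$ and for an inner product $\ip{\xi(\y')}{\x}$.

The loops of Algorithm~\ref{alg:filter} are unrolled by the classical controller. For each $(s,v)$ and each $\y'$, the circuit performs three steps.
\begin{enumerate}
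\item It computes $V(\y',s)$ in a counter of $k+1$ qubits by looping over all $\y''$, and decides whether $\y'\in U(\y,s,v)$.
\item If so, it adds $g(\ip{\xi(\y')}{\x})-2^{2t}$ to an accumulator. Since $\ip{\xi(\y')}{\x}\le M/4$, the accumulator needs $O(n)$ qubits.
\item It undoes step 1.
\end{enumerate}
After the loop over $\y'$, it increments a counter of failed tests if $Z>0$, and uncomputes $Z$. Line~1 needs one more loop of the same kind. Finally, the circuit records whether the number of failed tests is zero and uncomputes everything else.

The loops are nested to constant depth, so uncomputation costs a constant factor. The filter therefore uses $O(n+b)$ ancillas and
\begin{equation}\label{eq:cf}
4^k\,\poly(N,b)
\end{equation}
gates. The phase shifts on the all-zero state need $O(1)$ ancillas \cite{bar}. The total is $N\lceil\log_2N\rceil+O(N+b)$ qubits.

\subsection{Query Complexity, Gates and Depth}

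One application of $\A_{h,\T}$ calls the filter $O(\theta^{-1/2})$ times and the cost oracle $O(2^{|\T|/2})$ times. A trial uses $O(\lambda_\T^{-1/2})$ such applications. By \eqref{eq:l0}, it makes
\begin{equation}
O\big(\sqrt{\theta\,N!}\big)\quad\text{and}\quad O\big(\sqrt{N!/2^{|\T|}}\big)
\end{equation}
calls to the cost oracle and to the filter, respectively.

\begin{IEEEproof}[Proof of Theorem~\ref{th:qap}]
Let $N\ge2$ and $\gamma=2^{-53}$. Since $N\le4n$,
\begin{equation}\label{eq:gam}
\frac{\gamma N}{b\log_2b}\le\frac{t+1}{2048}.
\end{equation}
If \eqref{eq:reg} fails, then $2^{(t+1)/2048}\le4n$. In that case, run the same bisection with Lemma~\ref{le:aa}(b) applied directly to the PPO and $\lambda=1/N!$. Its $\sqrt{N!}\,\poly(N,b)$ gates already meet \eqref{eq:main}.

Otherwise run Algorithm~\ref{alg:gas}, whose correctness and qubit count were shown above. By \eqref{eq:cf} and $|\T|\ge8k$, the gate count of a trial is at most
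\[
\sqrt{N!}\,\big(\sqrt\theta+4^k\,2^{-4k}\big)\,\poly(N,b).
\]
Since $t\le k$, we have $4^{-k}\le\sqrt\theta=2\cdot2^{-t/2048}$. There are $O(b\log b)$ trials, so \eqref{eq:gam} gives \eqref{eq:main}.
\end{IEEEproof}

The depth obeys the same bound. Table~\ref{tab:cmp} compares the result with the two formulations of \cite{src}.

\begin{table}[t]
\centering
\caption{Worst-case resources for $W=\poly(N)$. Polynomial factors in the gate counts are omitted.}\label{tab:cmp}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lll}
\hline
Method & Qubits & Gates\\
\hline
QUBO \cite{src} & $N^2+O(\log N)$ & $\sqrt{N!}$\\
HUBO \cite{src} & $N\lceil\log_2N\rceil+O(\log N)$ & $\sqrt{N!}$\\
Proposed & $N\lceil\log_2N\rceil+O(N)$ & $\sqrt{N!}\,2^{-\Omega\left(\frac{N}{\log N\log\log N}\right)}$\\[1ex]
\hline
\end{tabular}
\end{table}

\subsection{General QUBO Problems}

Lemmas~\ref{le:near}--\ref{le:ball} use only the decomposition \eqref{eq:split}, the integrality of $\w$, and the bounds \eqref{eq:range}. They therefore apply to every QUBO problem with integer coefficients.

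\begin{theorem}\label{th:qubo}
Consider a quadratic polynomial on $\{\pm1\}^n$ with integer coefficients of absolute value at most $W$, and let $b=\lceil\log_2(32n^2W)\rceil$. A minimizer can be found with probability at least $2/3$ using $O(n+b)$ qubits, no QRAM, and
\[
2^{n/2-\gamma n/(b\log_2b)}\,\poly(n,b)
\]
elementary gates.
\end{theorem}

\begin{IEEEproof}
The bounds \eqref{eq:range} hold for this $b$. Omit the register $\phi$ and take $(\y,\x')$ as the candidate. In the proof of Lemma~\ref{le:succ} there is now a single minimizer $(\y^*,\x^*)$ to perturb, and the useful points have initial probability at least $2^{|\T|-1}/2^n$. The rest of the analysis is unchanged, with $2^n$ in place of $N!$ and with the bisection started at $\ell=-2n^2W$.
\end{IEEEproof}

In particular, Max-Cut on an arbitrary $n$-vertex graph with polynomially bounded integer weights is solved with $O(n)$ qubits and $2^{n/2-\Omega(n/(\log n\log\log n))}$ gates.

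\section{Conclusions}\label{sec:conc}

We have shown that $\sqrt{N!}$ is not the limit for exact quantum solution of the QAP with $O(N\log N)$ qubits. For polynomially bounded integer weights, a dominance filter lowers the worst-case gate count by a factor $2^{\Omega(N/(\log N\log\log N))}$, at the price of $O(N)$ additional qubits. It gives the corresponding saving for every QUBO problem with such weights.

The result has three limits. First, it is asymptotic: the constant $\gamma$ proved here is far too small to matter at practical sizes. Second, the saving shrinks as the bit length grows, and it is superpolynomial only while $b\log b=o(N/\log N)$. Third, the filter is a classical procedure, so we do not claim a super-quadratic advantage over classical algorithms. It remains open whether polynomially many qubits allow a saving of $c^N$ for some $c>1$, or a running time of $(N!)^{1/2-\delta}$ for some $\delta>0$.

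\end{document}
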